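\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\lca}{$\mathsf{LCA}$\xspace}
\newcommand{\volume}{$\mathsf{VOLUME}$\xspace}
\newcommand{\local}{$\mathsf{LOCAL}$\xspace}
\newcommand{\A}{\mathcal{A}}
\newcommand{\addr}{\operatorname{addr}}
\newcommand{\poly}{\operatorname{poly}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}:}

\title{Far Probes and Shared Randomness\\ Separate the LCA and VOLUME Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Local Computation Algorithm (\lca) may probe any node of the input graph and may use a random string shared by all queries. The \volume model withholds both abilities. It has been open whether the two models differ on any locally checkable problem [Rozho\v{n} 2024].

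We show that they differ exponentially, for deterministic as well as for randomized algorithms. We give a locally checkable problem on constant degree graphs that a deterministic \lca algorithm solves with $O(\log n)$ probes, at most one of them far, while deterministic \volume algorithms need $\Omega(n/\log n)$ probes. Hence the elimination of far probes, which is possible below $\sqrt{\log n}$ [G\"o\"os et al.\ DISC 2016], fails already at $\log n$. A second problem has randomized \lca complexity $O(\log n)$ and randomized \volume complexity $\Omega(\sqrt n)$. We deduce that for polylogarithmically many probes, the four models form a strict chain.

We also extend the lower bound of [Brandt, Grunau, Rozho\v{n} PODC 2021] for coloring trees with constantly many colors to deterministic algorithms with far probes. The complexity remains $\Theta(n)$ for identifiers from $[n^2]$, and it is $\Omega(\sqrt n)$ for identifiers from $[n]$.
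\end{abstract}

\section{Introduction}

A user of a huge graph often needs the solution to some problem at only a few nodes. The \lca model of Rubinfeld et al.~\cite{RTVX} and Alon et al.~\cite{ARVX} describes this situation. Given a node, the algorithm inspects a small part of the input and returns the output of that node. The answers to all possible queries must fit together into one valid solution, and the cost is the number of probes per query. We only consider stateless algorithms, which remember nothing between queries.

An \lca algorithm has two ways to coordinate distant answers. It can make a \emph{far probe}, that is, look at a node by naming its identifier, without walking there. If it is randomized, it can also read a random string that is common to all queries.

\paragraph{Locally Checkable Labelings}
Such coordination clearly helps with global tasks: to reach consensus, every query can copy the input of node $1$. The theory of local algorithms, however, is built around locally checkable labelings (LCLs)~\cite{NS}, such as coloring, maximal independent set and sinkless orientation. The constraints of an LCL have constant radius and cannot mention identifiers. The node found by a far probe may lie in an unrelated part of the graph, so it is hard to see what use it could be.

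\paragraph{\volume model}
Rosenbaum and Suomela~\cite{RS} study LCLs in the \volume model, where the probed region is connected and random bits are private to the nodes. Most of what is known about the possible probe complexities of LCLs was first proved in this model \cite{RS,BGR,GRB,Peng}.

So far, the evidence suggested that nothing is lost by this choice. G\"o\"os et al.~\cite{GHLMS} remove far probes from randomized algorithms with the help of shared randomness. Their argument also turns a deterministic \lca algorithm with $t(n)=o(\sqrt{\log n})$ probes into a deterministic \volume algorithm with $t(n^{\log n})$ probes; see \cite[Theorem 3.4]{BGR}. Brandt, Grunau and Rozho\v{n}~\cite{BGR} proved that the Lov\'asz Local Lemma has randomized complexity $\Theta(\log n)$ in both models. They also showed that $o(\sqrt{\log n})$ randomized \lca probes can always be replaced by $O(\log^* n)$ deterministic \volume probes. Peng~\cite{Peng} recently constructed LCLs of randomized complexity $\Theta(\log^k n)$ and $\tilde\Theta(n^{p/q})$, again the same in both models. Rozho\v{n} \cite[Problem 3.1]{Roz} asks whether any local problem distinguishes the two models on a natural class of graphs, either deterministically or with randomness.

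\paragraph{Our Work on Far Probes}
We answer both versions of this question for the class of all graphs of constant maximum degree, with no promise on the input. Our main result is the deterministic one.

\begin{theorem}\label{thm:far}
There is an LCL $\Pi_1$ on graphs of maximum degree $6$ with the following properties.
\begin{enumerate}
\item A deterministic \lca algorithm solves $\Pi_1$ with $O(\log n)$ probes, at most one of which is far.
\item Every deterministic \volume algorithm for $\Pi_1$ needs $\Omega(n/\log n)$ probes, even if the graph is connected and the identifiers are exactly $[n]$.
\end{enumerate}
\end{theorem}

There is little room for a larger gap. Every solvable LCL can be solved with $O(n)$ \volume probes, and by the speedup of \cite{BGR} the upper bound cannot be $o(\sqrt{\log n})$.

\paragraph{Our Work on Shared Randomness}
The second ability of \lca algorithms also gives an exponential advantage on its own.

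\begin{theorem}\label{thm:shared}
There is an LCL $\Pi_2$ on graphs of maximum degree $6$ with the following properties.
\begin{enumerate}
\item A randomized \lca algorithm solves $\Pi_2$ with $O(\log n)$ probes, none of them far, and $O(\log n)$ shared random bits.
\item Every randomized \volume algorithm for $\Pi_2$ needs $\Omega(\sqrt n)$ probes, even if it only has to succeed with probability $4/5$ on connected planar graphs.
\end{enumerate}
\end{theorem}

Let $\mathsf{DVOL}$, $\mathsf{DLCA}$, $\mathsf{RVOL}$ and $\mathsf{RLCA}$ be the classes of LCLs solvable with $\poly(\log n)$ probes in the deterministic and randomized versions of the two models. We determine all inclusions between them.

\begin{theorem}\label{thm:chain}
$\mathsf{DVOL}\subsetneq\mathsf{DLCA}\subsetneq\mathsf{RVOL}\subsetneq\mathsf{RLCA}$.
\end{theorem}

\paragraph{Our Work on Coloring Trees}
By Theorem~\ref{thm:far}, polynomial \volume lower bounds do not automatically carry over to \lca. A case in point is $c$-coloring bounded degree trees. Its deterministic \volume complexity is $\Theta(n)$ \cite[Theorem 1.4]{BGR}, and that paper asks for an extension to algorithms with far probes.

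\begin{theorem}\label{thm:color}
Fix $c\ge2$ and let $N\ge n$. A deterministic \lca algorithm that $c$-colors $n$-node trees of maximum degree $16c^2$ with identifiers from $[N]$ needs $\Omega(\min\{n,\sqrt N\})$ probes.
\end{theorem}

This is tight for $N\ge n^2$. For $N=n$ it is only a partial answer, as it leaves the range between $\sqrt n$ and $n$ open. We also do not know whether the separations hold on trees, and our methods do not determine the deterministic probe complexity of the Lov\'asz Local Lemma.

\paragraph{Further Related Work}
Balliu et al.~\cite{Shared} constructed an LCL that takes $O(\log n)$ rounds in the \local model with shared randomness and $\Omega(\sqrt n)$ rounds without it. This is the closest earlier result. It does not imply Theorem~\ref{thm:shared}, since $O(\log n)$ rounds can reveal polynomially many nodes, and it does not concern far probes. We borrow its idea of long rows whose nodes must agree on a bit, where in some row this bit has to match an input bit. Passing a bit from a leaf up to the root, and finding that leaf by a random walk, come from the LeafColoring problem of \cite{RS}. The proof of Theorem~\ref{thm:color} uses the standard fact that few probes find no cycle in a random regular graph; see, e.g., \cite{GR}.

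\section{Our Method in a Nutshell}

In the intended inputs, many binary trees stand side by side, and nodes at the same position in neighboring trees are joined by links. Linked nodes must output the same color, so each position forms a monochromatic row. In addition, each root must report an input bit from the end of a downward path. The problems differ in which paths are allowed.

\paragraph{The Separation of Theorem~\ref{thm:far}}
Here a path may end at a leaf, or at a node whose color matches its input bit. The new idea is to let every root walk along the binary expansion of its own identifier. If the walk meets a leaf, the root is done. Otherwise it reaches a position that no other root has chosen, so it may dictate the color of that row. Any node of the row can read its own position, interpret it as an identifier, and find the responsible root with one far probe. It never has to check that this root is nearby, or even in the same component.

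A \volume algorithm cannot find that root. We first record which color it gives to each row in a fixed environment. We then show it a tree whose input bits are the opposite colors, and force it to claim a match there. Finally, we join the two situations by a strip of trees. As the rows are allowed to branch, $O(\log n)$ trees suffice.

\paragraph{The Separation of Theorem~\ref{thm:shared}}
Here the color of a node tells the path where to go. Shared random colors lead to a leaf within $O(\log n)$ steps. With private randomness, the two ends of a long row are independent and must agree, so the colors are essentially fixed. We can therefore build an input in which the path is long.

\subsection{Definitions}

Graphs are simple, have constant maximum degree, and come with a port numbering. Nodes and half-edges carry input labels. Algorithms know the number of nodes $n$.

\begin{definition}[LCLs]
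An LCL consists of finite sets of input and output labels, a constant $r$, and a list of allowed labeled radius-$r$ neighborhoods. An output labeling is valid if the neighborhood of every node is allowed. Validity does not depend on identifiers or ports.
\end{definition}

\begin{definition}[\lca model]
The nodes have distinct identifiers from $[n]$. The \emph{local information} of a node consists of its identifier, its degree, and the input labels of the node and its half-edges. Given the local information of a query node, the algorithm must output the labels of this node and its half-edges. A probe $(i,0)$ returns the local information of node $i$. For $p\ge1$, a probe $(i,p)$ returns that of the neighbor behind port $p$, together with the port leading back. A node is \emph{seen} once its local information is known, and a probe $(i,p)$ is \emph{far} if node $i$ has not been seen. A randomized algorithm reads one random string common to all queries, and its whole output must be valid with probability $1-n^{-c}$ for a prescribed constant $c$.
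\end{definition}

Only Theorem~\ref{thm:color} considers \lca algorithms with a larger range of identifiers. There, a probe to an unused identifier reports that it is unused.

\begin{definition}[\volume model]
This is the \lca model without far probes and with identifiers from $[\poly(n)]$. In place of the common random string, each node has an independent random string, which is part of its local information.
\end{definition}

\section{Preliminaries}

\paragraph{Inputs}
Our separating problems share their inputs. The graph has maximum degree $6$. Each node $v$ has a bit $\beta(v)$, and each half-edge has a label from $\{0,1,\mathsf{up},\mathsf{link},\mathsf{blank}\}$. Every such labeling is a legal input.

For $a\in\{0,1\}$, we call $v$ the \emph{$a$-child} of $u$, and $u$ the \emph{parent} of $v$, if the edge $uv$ is labeled $a$ at $u$ and $\mathsf{up}$ at $v$, no other half-edge at $u$ is labeled $a$, and no other half-edge at $v$ is labeled $\mathsf{up}$. Each node thus has at most one parent, one $0$-child and one $1$-child, and $O(1)$ probes find them. A \emph{root} is a node without a parent. A \emph{leaf} is a node with fewer than two children. A \emph{link} is an edge with both halves labeled $\mathsf{link}$.

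\paragraph{Outputs}
Each node outputs a \emph{color} $\chi(v)\in\{0,1\}$ and a \emph{report} $\gamma(v)\in\{0,1,\bot\}$. It may also mark its half-edges, and a link is \emph{marked} if both halves are. The following constraints are common to our problems.
\begin{itemize}
\item[(C1)] Every link between two roots is marked. If $uv$ is a marked link, and the $a$-children of $u$ and $v$ exist and are joined by a link, then that link is marked.
\item[(C2)] The endpoints of a marked link have the same color.
\item[(C3)] No root reports $\bot$.
\end{itemize}

\begin{definition}
For $i\in\{0,1,2\}$, the problem $\Pi_i$ consists of {\rm(C1)--(C3)} and the following constraint {\rm(P$i$)} on every node $v$ with $\gamma(v)\ne\bot$.
\begin{itemize}
\item[\rm(P0)] A child of $v$ reports $\gamma(v)$, or $v$ is a leaf and $\gamma(v)=\beta(v)$.
\item[\rm(P1)] The node $v$ satisfies {\rm(P0)}, or $\gamma(v)=\chi(v)=\beta(v)$.
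\item[\rm(P2)] If $v$ is a leaf, then $\gamma(v)=\beta(v)$. Otherwise, the $\chi(v)$-child of $v$ reports $\gamma(v)$.
\end{itemize}
\end{definition}

All constraints have constant radius, so these problems are LCLs.

\paragraph{A Template for the Algorithms}
Fix an integer $b\ge1$. If $v$ is reached from a root by moving to the $w_1$-child, then to its $w_2$-child, and so on, for a word $w$ of length at most $b$, we put $\addr(v)=w$. Otherwise we put $\addr(v)=\infty$. This \emph{address} is well defined because parents are unique.

For a root $r$ and $z\in\{0,1\}^b$, let $P(r,z)$ be the path that starts at $r$, descends according to $z$, and stops at the first leaf or after $b$ steps, whichever comes first. Let $e(r,z)$ be its last node. Paths from different roots are disjoint.

Given a function $f$ from addresses to $\{0,1\}$ and a word $z_r\in\{0,1\}^b$ for each root $r$, we define the \emph{standard labeling} as follows. We mark exactly the links whose endpoints have equal addresses, and we set $\chi(v)=f(\addr(v))$. The nodes on $P(r,z_r)$ report $\beta(e(r,z_r))$, and all other nodes report $\bot$.

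\begin{lemma}\label{lem:template}
The standard labeling satisfies {\rm(C1)--(C3)}. The output of a node can be computed with $O(b)$ probes, none of them far, one evaluation of $f$, and the word $z_r$ of at most one seen root.
\end{lemma}
\begin{proof}
All roots have the empty address. The $a$-child of a node with address $w$ has address $wa$ if $w$ is a word of length less than $b$, and $\infty$ otherwise. Hence nodes with equal addresses have $a$-children with equal addresses, which gives (C1). Constraints (C2) and (C3) hold by construction.

A node finds its own address and those of its neighbors by following at most $b$ parent edges from each. If its own address is finite, it has found its root $r$, and it follows $P(r,z_r)$ to obtain its report. Otherwise it reports $\bot$.
\end{proof}

\begin{lemma}\label{lem:walk}
Suppose that each $z_r$ is uniform in $\{0,1\}^b$, with arbitrary dependencies between roots. With probability at least $1-n2^{-b}$, all the nodes $e(r,z_r)$ are leaves.
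\end{lemma}
\begin{proof}
If $e(r,z_r)$ is not a leaf, then it lies $b$ steps below $r$ and has address $z_r$. There are at most $n$ nodes that lie $b$ steps below a root. Each is selected by its root with probability at most $2^{-b}$.
\end{proof}

\section{Warm-up: Deterministic \lca versus Randomized \volume}

We start with the middle step of Theorem~\ref{thm:chain}. The inclusion uses the renaming argument of \cite{GHLMS}. We observe that for a deterministic algorithm, private names can replace their shared permutation.

\begin{lemma}\label{lem:simulation}
Suppose that a deterministic \lca algorithm $\A$ solves an LCL with $t(n)$ probes on all graphs of maximum degree $\Delta$. Then a randomized \volume algorithm solves it with $t(N)$ probes, for some $N=\poly(n)$.
\end{lemma}
\begin{proof}
Let $N$ be the least power of two with $N\ge2\Delta n^{c+3}$. If $t(N)\ge\Delta n$, we read the whole component and use its lexicographically first valid labeling. So assume $t(N)<\Delta n$.

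Each node of the input $G$ takes a uniform name in $[N]$ from its private bits. We simulate $\A$ with size parameter $N$ for at most $t(N)$ probes, using names as identifiers. A probe to the name of a seen node of $G$ is answered truthfully. Any other name is presented as an isolated node with a fixed input label.

Conditioned on the history of a simulation, the names of the unseen nodes are uniform. So a given probe presents the name of a node of $G$ as isolated with probability at most $n/N$. The probability that this happens in any query, or that two names coincide, is at most $(n^2t(N)+n^2)/N\le n^{-c}$. Otherwise, all simulations are true executions of $\A$ on the renamed graph $G$ together with $N-n$ isolated nodes. Their outputs are valid there, and hence on $G$.
\end{proof}

Strictness follows from the LeafColoring argument of \cite{RS}, which tolerates far probes.

\begin{lemma}\label{lem:middle}
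The problem $\Pi_0$ has randomized \volume complexity $O(\log n)$ and deterministic \lca complexity $\Omega(n)$.
\end{lemma}
\begin{proof}
For the upper bound, take $b=\lceil(c+1)\log_2 n\rceil$ and $f\equiv0$, and read $z_r$ from the private bits of $r$. If all paths end in leaves, the standard labeling satisfies (P0). Now apply Lemmas~\ref{lem:template} and~\ref{lem:walk}.

Suppose that a deterministic \lca algorithm uses $t$ probes, where $3(t+1)\le n$. Query it at the root of an infinite binary tree with all bits $0$, and give unused identifiers to tree nodes as they are discovered. When it probes an unused identifier, assign that identifier to an isolated node. Let $\gamma_0$ be the report. Keep the seen nodes, and make each unseen child of a seen node a childless node whose bit differs from $\gamma_0$. Pad the graph to $n$ nodes with isolated nodes. In this input the root still reports $\gamma_0$, but no leaf below it has the bit $\gamma_0$. So (C3) or (P0) fails.
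\end{proof}

\section{The Deterministic Separation}

In this section we prove Theorem~\ref{thm:far}.

\paragraph{The Algorithm}
We use the standard labeling with $b=\lceil\log_2 n\rceil$.

\begin{proof}[Proof of Theorem~\ref{thm:far}, part 1]
For a root $r$ with identifier $i$, let $z_r$ be the $b$-bit expansion of $i-1$. Define
\[
f(w)=\begin{cases}\beta(e(r,z_r))&\text{if $w=z_r$ for some root $r$ of the input,}\\ 0&\text{otherwise.}\end{cases}
\]
This is well defined because identifiers are distinct. If $w$ is not the $b$-bit expansion of $i-1$ for any $i\in[n]$, then $f(w)=0$. Otherwise we evaluate $f(w)$ by probing node $i$, testing whether it is a root, and if so following its path. This takes $O(b)$ probes, of which only the first can be far.

By Lemma~\ref{lem:template}, it remains to check (P1). Every node of $P(r,z_r)$ except the last has a child with the same report. The last node $e$ reports $\beta(e)$. If $e$ is a leaf, we are done. Otherwise $\addr(e)=z_r$, and so $\chi(e)=f(z_r)=\beta(e)$.
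\end{proof}

\paragraph{Runs in Infinite Graphs}
For the lower bound, fix $n$ and a deterministic \volume algorithm $\A$ that solves $\Pi_1$ with $t\ge1$ probes on connected graphs with identifiers $[n]$. Put $k=t+1$ and $\ell=\lceil2\log_2 k\rceil$. We assume
\begin{equation}\label{eq:small}
7(\ell+3)k\le n
\end{equation}
and derive a contradiction. This shows that $t=\Omega(n/\log n)$.

A \emph{world} is an input-labeled, port-numbered graph of maximum degree $6$ in which every component is infinite and no node has two half-edges with the same label from $\{0,1,\mathsf{up}\}$. A \emph{run} is an execution of $\A$ in a world, with size parameter $n$, together with distinct identifiers from $[n]$ for the nodes it sees. The next lemma lets us apply the correctness of $\A$ to runs.

\begin{lemma}[Completion]\label{lem:completion}
Let $S$ be a nonempty connected set of nodes in a world $W$, with distinct identifiers from $[n]$, and suppose $7|S|\le n$. Then there is a connected $n$-node input $G$ containing $W[S]$ such that:
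\begin{enumerate}
\item every run that sees only nodes of $S$, with these identifiers, is also an execution on $G$;
\item a node of $S$ has a parent, a $0$-child or a $1$-child in $G$ exactly when it has one in $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $W[S]$. Replace every edge leaving $S$ by an edge to a new pendant node, keeping both half-edge labels and the port in $S$. This gives at most $7|S|$ nodes, at least one of them new. Attach a path with $\mathsf{blank}$ labels to one new node so that there are $n$ nodes in total. Give all new nodes the bit $0$ and the unused identifiers. The local information in $S$ and the edges inside $S$ are unchanged, which gives the first claim. The second holds because the edges at $S$ keep both labels, and no node repeats a label from $\{0,1,\mathsf{up}\}$.
\end{proof}

In particular, every run stops after at most $t$ probes and sees at most $k$ nodes. Otherwise, completing the set of nodes seen in its first $t$ probes would give an input on which $\A$ makes too many probes. We can therefore create a run from any node by handing out identifiers from a pool of size $k$ as nodes are discovered.

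Let $\Gamma=\langle s_1,s_2,s_3\mid s_1^2=s_2^2=s_3^2=1\rangle$, whose Cayley graph is the $3$-regular tree. The world $W_0$ has the nodes $(g,w)$ for $g\in\Gamma$ and $w\in\{0,1\}^*$. We call $g$ the \emph{column} and $|w|$ the \emph{depth} of such a node. Its $a$-child is $(g,wa)$, and it has a link to $(gs_i,w)$ at port $i$, for $i=1,2,3$. Here and in the worlds below, the remaining ports are numbered in the order parent, $0$-child, $1$-child, skipping absent edges. All bits in $W_0$ are $0$. For each $g\in\Gamma$, the translation $(h,w)\mapsto(gh,w)$ preserves labels and ports.

\paragraph{Step 1: Recording the Colors}
For every word $w$, fix one run $\rho_w$ from $(1,w)$ in $W_0$ with identifiers from $[k]$. Let $\phi(w)$ be the color it outputs. These runs are chosen separately and need not be consistent with one another.

\paragraph{Step 2: Forcing a Match}
Let $W_1$ be $W_0$ with the bit of each node $(g,w)$ changed to $1-\phi(w)$. Fix a run from the root of column $1$ in $W_1$, with identifiers from $I=\{k+1,\dots,4k\}$, and let $\gamma_0$ be its report. By Lemma~\ref{lem:completion} and (C3), we have $\gamma_0\in\{0,1\}$.

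Obtain $W_2$ from $W_1$ by deleting all nodes of depth greater than $k$ and giving all nodes of depth $k$ the bit $1-\gamma_0$. The run just fixed only sees nodes of depth at most $t=k-1$. Hence it is also a run in $W_2$.

\begin{lemma}\label{lem:match}
There are a word $w$ with $|w|<k$ and a run $\rho$ from $(1,w)$ in $W_2$, with identifiers from $I$, that outputs the color $1-\phi(w)$.
\end{lemma}
\begin{proof}
Consider all runs in $W_2$ that start in column $1$, use identifiers from $I$, and report $\gamma_0$. We have just seen that there is one. Among them, let $\rho$ be a run whose query node $v=(1,w)$ has the largest depth.

If $|w|=k$, then $v$ has no children and $\beta(v)\ne\gamma_0$. Then (P1) fails at $v$ in the completion of the set seen by $\rho$. So $|w|<k$, the node $v$ has two children, and $\beta(v)=1-\phi(w)$.

Keep the identifiers of $\rho$ and execute $\A$ from the two children in turn, giving unused identifiers from $I$ to nodes that have none yet. This is possible as $|I|=3k$. By the choice of $\rho$, neither child reports $\gamma_0$. The three runs together see a connected set of at most $3k$ nodes. In its completion, $v$ is not a leaf and no child repeats its report. So (P1) forces $\chi(v)=\beta(v)=1-\phi(w)$.
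\end{proof}

\paragraph{Step 3: Joining the Two Runs}
The runs $\rho$ and $\rho_w$ give different colors to the same row. It remains to place them in one small input.

\begin{proof}[Proof of Theorem~\ref{thm:far}, part 2]
Take $w$ and $\rho$ from Lemma~\ref{lem:match}. Let $Q$ and $Q'$ be the sets of columns in which $\rho$ and $\rho_w$, respectively, see a node. The sets $Q$ and $gQ'$ intersect only if $g=q(q')^{-1}$ for some $q\in Q$ and $q'\in Q'$, which excludes at most $k^2$ elements $g$. There are $3\cdot2^{\ell-1}>k^2$ elements at distance $\ell$ from $1$ in the Cayley graph. Choose one of them, $g$, with $Q\cap gQ'=\emptyset$.

Obtain $W_3$ from $W_0$ by modifying the columns in $Q$ only. In these columns, give the nodes of depth at most $k$ their bits from $W_2$, and delete the edges between depths $k$ and $k+1$. Then $\rho$ is a run in $W_3$. So is the translate of $\rho_w$ by $g$, which starts at $(g,w)$ and stays in unmodified columns. The two runs see disjoint sets of nodes and use disjoint sets of identifiers.

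Let $R$ be the strip of all nodes $(h,u)$ where $h$ lies on the path from $1$ to $g$ and $u$ is a prefix of $w$. As $|w|<k$, we have $|R|\le(\ell+1)k$, and no edge inside $R$ was deleted. Let $S$ consist of $R$ and the nodes seen by the two runs. It is connected and $|S|\le(\ell+3)k$. Give unused identifiers to the nodes of $S$ that have none. By \eqref{eq:small}, Lemma~\ref{lem:completion} applies to $S$.

Consider the output of $\A$ on the resulting input. The nodes of depth $0$ in $R$ are roots. By (C1) and induction on the depth, all links inside $R$ are marked. By (C2), the nodes $(1,w)$ and $(g,w)$ have the same color. But the first outputs $1-\phi(w)$ and the second outputs $\phi(w)$, a contradiction.
\end{proof}

\section{The Randomized Separation}

\begin{proof}[Proof of Theorem~\ref{thm:shared}, part 1]
Let $b=\lceil(c+1)\log_2 n\rceil$ and let $z\in\{0,1\}^b$ be the shared random string. Use the standard labeling with $z_r=z$ for all roots, with $f(w)=z_{|w|+1}$ for words of length less than $b$, and with $f=0$ on all other addresses. Every path then moves from a node $v$ to its $\chi(v)$-child. So (P2) holds whenever all paths end in leaves. Lemmas~\ref{lem:template} and~\ref{lem:walk} finish the proof.
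\end{proof}

For the lower bound, let $\A$ be a randomized \volume algorithm with $t$ probes that solves $\Pi_2$ with probability at least $4/5$ on connected planar $n$-node inputs. Put $k=t+1$ and assume for contradiction that $(2k+2)(2k+1)\le n$.

\paragraph{The Hard Inputs}
For $w\in\{0,1\}^k$, let $C_w$ be the binary tree whose nodes are the prefixes of $w$, called the \emph{spine}, and their siblings. It has $2k+1$ nodes. Every proper prefix of $w$ has two children, and $w$ is a leaf.

For $w,w'\in\{0,1\}^k$ and $s\in\{0,1\}$, the input $G(w,w',s)$ has $2k+2$ columns. The first $k+1$ are copies of $C_w$ and the last $k+1$ are copies of $C_{w'}$. Two spine nodes in consecutive columns are linked if they are copies of the same word. All bits are $0$, except that the leaf $w'$ of the last column has the bit $s$. We reach $n$ nodes by attaching a path with $\mathsf{blank}$ labels to the root of column $k+1$. Each column has a fixed block of identifiers, assigned in breadth-first order. Ports are numbered in the order left link, right link, parent, $0$-child, $1$-child, padding. The graph is a connected subgraph of a grid with pendant paths attached, so it is planar.

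Let $X_w$ be the vector of colors that $\A$ outputs on the proper prefixes of $w$ in the first column. These queries only see columns $1,\dots,k$, so the distribution of $X_w$ does not depend on $w'$ or $s$. Let $Y_{w'}$ be the corresponding vector for the last column when $s=0$. Those queries only see columns $k+3,\dots,2k+2$. Hence the distribution of $Y_{w'}$ does not depend on $w$, and in $G(w,w',0)$ the two vectors are independent. If the output is valid, then by (C1) and (C2) they agree on all common proper prefixes of $w$ and $w'$.

\begin{lemma}\label{lem:fixed}
There is a function $\psi$ from words of length less than $k$ to $\{0,1\}$ with the following property. For every $w\in\{0,1\}^k$, with probability at least $4/5$ we have $X_w(u)=\psi(u)$ for all proper prefixes $u$ of $w$.
\end{lemma}
\begin{proof}
Independence in $G(w,w,0)$ gives
\[
\frac45\le\Pr[X_w=Y_w]=\sum_x\Pr[X_w=x]\Pr[Y_w=x]\le\max_x\Pr[X_w=x].
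\]
So some vector $x_w$ has $\Pr[X_w=x_w]\ge4/5$. It follows that $\Pr[Y_w=x_w]\ge3/5$.

Now consider $G(w,w',0)$. With probability at least $1-\frac15-\frac15-\frac25>0$, the output is valid, $X_w=x_w$, and $Y_{w'}=x_{w'}$. Therefore $x_w$ and $x_{w'}$ agree on common proper prefixes. We may thus define $\psi(u)=x_w(u)$ for any $w$ that extends $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shared}, part 2]
Define $w\in\{0,1\}^k$ by $w_{i+1}=\psi(w_1\cdots w_i)$, and consider $G(w,w,s)$. With probability at least $3/5$, the output is valid and the event of Lemma~\ref{lem:fixed} holds. In that case, by (C1) and (C2), each proper prefix $u$ of $w$ has color $\psi(u)$ in every column. By (C3) and (P2), the report of the root of the last column is passed down its whole spine, and so it equals $s$.

This root therefore reports $s$ with probability at least $3/5$, for both values of $s$. But the only node whose input depends on $s$ is at distance $k>t$ from it, so the distribution of its report is the same for both values. This is a contradiction. Hence $(2k+2)(2k+1)>n$, and $t=\Omega(\sqrt n)$.
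\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
The first inclusion is immediate, and the second is Lemma~\ref{lem:simulation}. For the third, split the shared string into $n$ strings indexed by the identifiers. The three inclusions are strict by Theorem~\ref{thm:far}, Lemma~\ref{lem:middle} and Theorem~\ref{thm:shared}, respectively.
\end{proof}

\section{Lower Bound for Constant Coloring with Far Probes}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Let $d=8c^2$ and $\Delta=2d$. Suppose that $\A$ uses $t$ probes, and that $m=4t+2$ satisfies $m\le\sqrt N/(3c)$ and $(\Delta+1)m\le n$. We construct a tree on which $\A$ fails.

Choose independent uniform permutations $\pi_1,\dots,\pi_d$ of $[N]$. They define a $\Delta$-regular multigraph on $[N]$, in which port $2j-1$ of $x$ is joined to port $2j$ of $\pi_j(x)$. Execute $\A$ with size parameter $n$ from every $x\in[N]$, answering all probes, including far ones, from this multigraph. If it does not output a color within $t$ probes, give $x$ the color $1$.

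\paragraph{Many Edges Are Monochromatic}
For a fixed set $C\subseteq[N]$ of size $\lceil N/c\rceil$, let $Z_C=\sum_j|\pi_j(C)\cap C|$. This is a sum of independent hypergeometric variables, with mean $\mu\ge dN/c^2=8N$. The moment generating function of a hypergeometric variable is at most that of the corresponding binomial variable \cite[Theorem 4]{Hoe}. So the Chernoff bound gives $\Pr[Z_C\le\mu/2]\le e^{-\mu/8}\le e^{-N}$.

With probability at least $1-(2/e)^N\ge1/2$, all such sets $C$ therefore have $Z_C\ge dN/(2c^2)$. Every coloring has a monochromatic set of this size. Averaging over the $dN$ pairs $(x,j)$, we find a fixed pair for which $x$ and $\pi_j(x)$ get the same color with probability at least $1/(4c^2)$.

\paragraph{Two Queries See a Forest}
Reveal $\pi_j(x)$, and then reveal further values of the permutations and their inverses only as the executions from $x$ and $\pi_j(x)$ need them. Call a node \emph{touched} if it is one of these two, or was named in a probe, or was returned by one. At most $m$ nodes are touched and at most $m$ edges are revealed. The other end of a newly revealed edge is uniform among at least $N-m$ nodes. So the probability that some new edge leads to an already touched node is at most
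\[
\frac{m^2}{N-m}\le\frac{N/(9c^2)}{5N/6}<\frac1{4c^2}.
\]
Hence there is an outcome in which $x$ and $\pi_j(x)$ get the same color, and the revealed edges form a forest on the touched nodes.

\paragraph{Completing the Forest}
A component with $q$ nodes has $q\Delta-2(q-1)\ge2$ unused ports. Use such ports to join the components into one tree, and attach a new leaf to every port that is still unused. This gives at most $(\Delta+1)m\le n$ nodes. Extend one new leaf to a path so that there are exactly $n$ nodes, and give the new nodes unused identifiers from $[N]$.

Every probe of the two executions has the same answer in this tree as in the multigraph. The tree is a legal input, so both executions output a color within $t$ probes. They give the same color to two adjacent nodes, a contradiction.
\end{proof}

\end{document}
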